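# Exact Frequency and Damping of the Biased Dissipative Two-State System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the slowest resonance in the zero-temperature correlation function of a two-state system with Ohmic dissipation. The solution holds in the scaling limit, for every coupling $0<\alpha<1$ and every bias $\epsilon>0$. It is obtained from the partition function at complex temperature, which is a Stokes multiplier of a Schrödinger equation. The frequency $\omega_0$ and the damping $\lambda$ are the real and imaginary parts of one integral of an elementary function. We find $\omega_0\ge\epsilon/\max(1,2\alpha)$ and no purely damped mode, so the critical bias for coherent relaxation is zero. The only boundary inside the $(\alpha,\epsilon)$ plane is a segment of the line $\alpha=1/3$, across which $\omega_0$ jumps. Its end point is found in closed form. The damping equals half the known relaxation rate. This confirms the decoherence rate conjectured by Baur, Fubini and Weiss for $\alpha<1/3$, and shows that a slower mode exists at small bias for $1/3<\alpha<1/2$.

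## I. Introduction

A tunneling defect in a solid, a superconducting qubit attached to a transmission line and a magnetic impurity in a metal reduce at low energies to the same model, a two-state system coupled to a continuum of oscillators [1,2]. With $\hbar=k_B=1$, its Hamiltonian is

$$
H=-\frac{\Delta}{2}\sigma_x+\frac{\epsilon}{2}\sigma_z+\sum_k\omega_k a_k^\dagger a_k+\frac{\sigma_z}{2}\sum_k f_k(a_k^\dagger+a_k). \tag{1}
$$

The bath is Ohmic, $\pi\sum_k f_k^2\delta(\omega-\omega_k)=2\pi\alpha\omega\,e^{-\omega/\omega_c}$, with $0<\alpha<1$. We work in the scaling limit $\omega_c\to\infty$, holding fixed the bias $\epsilon$ and the renormalized tunneling frequency $\Delta_*$, defined by

$$
\Delta_*^{\,2-2\alpha}=\Gamma^2(1-\alpha)\,\Delta^2\,(2\omega_c)^{-2\alpha}. \tag{2}
$$

Our subject is the ground-state correlation function $C(t)=\langle[\sigma_z(t),\sigma_z(0)]\rangle/2i$ and its spectral function $S(\omega)=\chi''(\omega)/\omega$. Continued from positive frequencies, $S(\omega)$ has singularities at complex points $\omega_0\pm i\lambda$, which we call resonances. Each contributes a term $e^{-\lambda t}\sin(\omega_0t+\text{const})$ to $C(t)$, up to a power of $t$. A mode is coherent if $\omega_0>0$, and its quality factor is $Q=\omega_0/\lambda$.

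Völker [3] located the dominant resonance by Padé continuation of Monte Carlo data. Without bias he found that $\omega_0$ vanishes near $\alpha=1/2$. At stronger coupling, oscillations returned above a critical bias. For $\Delta=0.1\,\omega_c$, this was about $0.01\,\omega_c$ at $\alpha=1/2$ and $0.03\,\omega_c$ at $\alpha=3/4$.

The unbiased problem is now well understood. For $\alpha<1/2$, Lesage and Saleur [4] found an exact pole at

$$
\lambda_0\left[\sin\pi\xi+i(1-\cos\pi\xi)\right],\qquad
\xi=\frac{\alpha}{1-\alpha},\qquad
\lambda_0=\frac{\Delta_*\,\Gamma(\xi/2)}{2\sqrt\pi\,\Gamma\big((1+\xi)/2\big)}. \tag{3}
$$

Near $\alpha=1/2$ a purely damped term outlives this oscillation [5]. Renormalization-group estimates place the onset of that regime at $\alpha\approx0.3$–$0.36$ [6].

Less is known with bias. The Toulouse point $\alpha=1/2$ is solvable [1,2], and weak coupling has been treated systematically by Lindner and Schoeller [7]. The closest result to ours is that of Baur, Fubini and Weiss [8]. They obtained the population relaxation rate for general $\alpha$ and $\epsilon$, noted that its small-bias expansion changes form at $\alpha=1/3$, and conjectured a formula for the decoherence rate. To our knowledge, neither the oscillation frequency nor the phase diagram of the biased system has been found exactly. We obtain both, together with the damping.

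We use three established tools: the correspondence between integrable models and differential equations, complex scaling, and the exact WKB method. We state them and apply them at the level of rigor usual in theoretical physics. WKB analysis of Kondo problems at complex coupling was developed in Ref. [9] to study renormalization-group flows. The new steps are to extract the real-time resonances in this way and to determine the relevant turning points for all $\alpha$ and $\epsilon$.

Section II relates the partition function to a Schrödinger equation, and Sec. III identifies resonances with its turning points. The results are stated in Sec. IV and derived in Secs. V and VI. Section VII compares them with independent calculations.

## II. The two-state system, the Coulomb gas and a Schrödinger equation

Let $Z(\beta)$ be the partition function divided by that of the free bath. Expansion in $\Delta$ gives the Coulomb gas of alternating charges [1,2],

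$$
Z=\sum_{\sigma=\pm1}\sum_{n\ge0}\Big(\frac\Delta2\Big)^{2n}\!\!\int\limits_{0<\tau_1<\dots<\tau_{2n}<\beta}\!\!\!\! d^{2n}\tau\;
e^{\sigma\epsilon[\beta/2-\sum_j(-1)^j\tau_j]}\prod_{i<j}\Big[\frac{\beta\omega_c}{\pi}\sin\frac{\pi(\tau_j-\tau_i)}{\beta}\Big]^{2\alpha(-1)^{i+j}}. \tag{4}
$$

It depends only on $\beta\epsilon$ and $\beta\Delta_*$, and so extends to complex $\beta$.

This series is the vacuum eigenvalue of the transfer matrix of Bazhanov, Lukyanov and Zamolodchikov [10,11]. That eigenvalue equals the Stokes multiplier of the equation $-u''+[x^{2M}+l(l+1)/x^2]u=\mathcal Eu$ [12,13]. In our variables the parameters are

$$
M=\frac1\alpha-1,\qquad l+\frac12=\frac{i\beta\epsilon}{2\pi\alpha},\qquad \mathcal E=\Big(\frac{\beta\Delta_*}{2\pi\alpha}\Big)^{2-2\alpha}.
$$

The identity is derived directly for $\alpha<1/2$. For $\alpha\ge1/2$ it is used with the standard renormalization of (4), in which the short-distance divergences shift the zero of energy. Such a shift drops out of all frequencies.

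From now on $\Delta_*=1$ unless it is displayed. The substitution $x=\mathcal E^{1/2M}e^{\alpha y}$, $u=x^{1/2}\psi$ gives

$$
\psi''+\Big(\frac{\beta}{2\pi}\Big)^2F(y)\,\psi=0,\qquad F=\epsilon^2-R,\qquad R(y)=e^{2y}-e^{2\alpha y}. \tag{5}
$$

On the real axis, $R$ is negative for $y<0$ and increasing for $y>0$. Hence $F$ has exactly one real zero $y_0$. It has no zeros with $\operatorname{Re}y>y_0$, because there $|e^{2y}|>\epsilon^2+|e^{2\alpha y}|$. We define

$$
\Omega(y)=\frac1{i\pi}\int_{y_0}^{y}s(y')\,dy',\qquad s=\sqrt F, \tag{6}
$$

where $s>0$ for real $y<y_0$ and $s$ is continued through the upper half-plane. Then $\Omega$ maps $y>y_0$ onto the negative real axis, and $y<y_0$ onto the positive imaginary axis. As $\operatorname{Re}y\to\infty$, $\Omega\simeq-e^y/\pi$.

For $\beta=|\beta|e^{-i\theta}$, let $\psi_n$ be the solution that decays as $F^{-1/4}\exp[(-1)^n\beta\Omega/2]$ when $\operatorname{Re}y\to\infty$ along $\operatorname{Im}y=n\pi+\theta$. The correspondence then reads

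$$
\psi_{-1}-\psi_1=i\,Z(\beta)\,e^{\beta E_0}\,\psi_0 . \tag{7}
$$

The factor $e^{\beta E_0}$ results from the choice $\Omega(y_0)=0$. We will see that the coefficient $Ze^{\beta E_0}$ tends to 1 for real $\beta\to\infty$, so $E_0$ is the ground-state energy.

## III. Analytical techniques: complex scaling and the WKB method

### A. Resonances from the partition function

At positive frequencies, $\chi''(\omega)=[G(\omega+i0)-G(\omega-i0)]/2i$, where

$$
G(\omega)=\langle0|\sigma_z\,(H-E_0-\omega)^{-1}\sigma_z|0\rangle . \tag{8}
$$

The first term continues to $\operatorname{Im}\omega>0$ without singularities. The resonances in the first quadrant therefore come from continuing $G$ upward from the lower half-plane. The other three quadrants follow by symmetry.

This continuation is performed by complex scaling [14]. The dilation $\omega_k\to e^{i\theta}\omega_k$ commutes with $\sigma_z$. In the polaron frame the tunneling term has scaling dimension $\alpha$, so the dilation turns $H(\epsilon,\Delta_*)$ into

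$$
H_\theta=e^{i\theta}H\big(e^{-i\theta}\epsilon,\;e^{-i\theta}\Delta_*\big). \tag{9}
$$

The continued $G$ is a matrix element of the resolvent of $H_\theta$. It is analytic as long as $E_0+\omega$ avoids the spectrum of $H_\theta$.

Bosons far from the spin are free, so this spectrum consists of rays of direction $e^{i\theta}$. Each ray starts at a threshold $E_0+z_j$, which is a state bound to the spin with no outgoing boson. The ground state gives $z=0$, and the other $z_j$ are the resonances. This structure has been proved for weakly coupled, infrared-regular models [14]. We adopt it for the Ohmic model and test the outcome in Sec. VII.

By (9), the trace of $\exp(-|\beta|e^{-i\theta}H_\theta)$, divided by that of the bath, is $Z(|\beta|e^{-i\theta})$. Summing over the rays gives

$$
Z(\beta)\,e^{\beta E_0}=\sum_j m_j\,e^{-\beta z_j}\Big[1+\int_0^\infty dr\,\rho_j(r)\,e^{-|\beta|r}\Big],\qquad\beta=|\beta|e^{-i\theta}. \tag{10}
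$$

Here $m_j$ is the multiplicity of the threshold, and $\rho_j$ is the change in the density of states of the bosons scattered by it [15].

Since the $m_j$ are positive integers, no threshold can cancel from (10). The representation is also unique for given $\theta$. Indeed, the Laplace transform of (10) is analytic in the connected complement of the rays, and the rays are recovered as its singularities. It therefore suffices to bring the Stokes multiplier into the form (10).

### B. Resonances as turning points

The exact WKB method [16] does this. We continue $\psi_{-1}$ from its own sector to that of $\psi_1$, crossing the Stokes lines that run to infinity at $\operatorname{Im}y=\theta$. Such a line starts at a simple zero $y_j$ of $F$, and on it $\Omega=\Omega(y_j)-re^{i\theta}$ with $r>0$. By the connection formula, crossing it adds $i\,e^{-\beta\Omega(y_j)}\psi_0$, multiplied by a Borel-summed series that begins with 1. Equation (7) thus takes the form (10), with

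$$
z_j=\Omega(y_j),\qquad m_j=1.
$$

This gives the following rule. Continue the inverse function $y(\omega)$ of $\Omega$ along every line of direction $e^{i\theta}$, starting from $\omega\to-e^{i\theta}\infty$, where $y\simeq\ln(-\pi\omega)$. **The thresholds are the points at which $y(\omega)$ runs into a zero of $F$.** If two thresholds lie on the same line, we change $\theta$ slightly.

We take $\theta=\pi/2$. All cuts are then parallel to the imaginary axis, as is appropriate for late real times.

Only finitely many zeros contribute. To see this, note that for suitable large integers $N$, the shifts $y\to y\pm i\pi N$ leave $e^{2y}$ unchanged and change the phase of $e^{2\alpha y}$ arbitrarily little. The Stokes lines of $y_0$ join $\operatorname{Re}y=-\infty$ to $\operatorname{Re}y=+\infty$ (Sec. V C), and this persists for the shifted copies of $y_0$. No other Stokes line can cross these barriers, and $F$ has finitely many zeros between them.

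## IV. Results

Let $0<\alpha<1$ and $\epsilon>0$. For the moment, exclude the segment

$$
\alpha=\tfrac13,\qquad \epsilon\le\epsilon_c=\sqrt2\;3^{-3/4}\,\Delta_*\approx0.620\,\Delta_* . \tag{11}
$$

Then $F$ has exactly one zero $y_1$ in the strip $0<\operatorname{Im}y<3\pi/2$. Our main result is that the slowest resonance lies at

$$
\boxed{\;\omega_0+i\lambda=\frac1{i\pi}\int_{y_0}^{y_1}dy\,\sqrt{\epsilon^2+\Delta_*^2\left(e^{2\alpha y}-e^{2y}\right)}\;} \tag{12}
$$

The path is arbitrary within the strip. The damping $\lambda$ is positive, and every other resonance has strictly larger damping.

Three consequences follow.

1. There is no critical bias. No resonance lies on the imaginary axis, and
$$
\omega_0\ge\frac{\epsilon}{\max(1,2\alpha)} . \tag{13}
$$
For $\alpha>1/3$, the ratio $\omega_0/\epsilon$ passes monotonically from $1/(2\alpha)$ at small bias to 1 at large bias.

2. The functions $\omega_0$ and $\lambda$ are analytic in $\alpha$ and $\epsilon$ away from the segment (11). Across the segment $\lambda$ is continuous and $\omega_0$ jumps. The jump closes at $\epsilon_c$.

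3. The relaxation rate of Ref. [8] equals $2\lambda$.

## V. Analytic properties of the spectral function

We write $y=a+ib$ and $y_1=a_1+ib_1$, and use

$$
\pi\,d\Omega=s\,(db-i\,da). \tag{14}
$$

As $a\to-\infty$ at bounded $b$, we have $s\to\epsilon$. Hence $\operatorname{Re}\Omega\to\epsilon b/\pi$ and $\operatorname{Im}\Omega\to+\infty$.

### A. The turning points

At a zero of $F$, the function $R$ is real and positive. If $\sin2b\ne0$, the condition $\operatorname{Im}R=0$ gives

$$
e^{2(1-\alpha)a}=\frac{\sin2\alpha b}{\sin2b},\qquad R=-e^{2\alpha a}\,\frac{\sin2(1-\alpha)b}{\sin2b}. \tag{15}
$$

So $\sin2\alpha b$ must have the sign of $\sin2b$, and $\sin2(1-\alpha)b$ must have the opposite sign. The two angles add up to $2b<3\pi$, which leaves the following cases.

- For $0<b<\pi/2$, all three sines are positive and there is no solution.
- For $\pi/2<b<\pi$, the conditions are equivalent to $2\alpha b>\pi$. This requires $\alpha>1/2$.
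- For $\pi<b<3\pi/2$, they are equivalent to $2\alpha b<\pi$ together with $2(1-\alpha)b<2\pi$. This requires $\alpha<1/2$.
- For $b=\pi/2$ or $b=\pi$, the condition $\operatorname{Im}R=0$ holds only if $\alpha=1/2$ and $b=\pi$.

For $\alpha\neq1/2$, all zeros in the strip therefore lie on one arc $\mathcal A$. It is given by (15) with $b$ between $b_*$ and $\pi$, where

$$
b_*=\frac{\pi}{2\alpha}\quad(\alpha\ge\tfrac13),\qquad b_*=\frac{\pi}{1-\alpha}\quad(\alpha\le\tfrac13).
$$

The derivative $R'$ vanishes only where $b$ is a multiple of $\pi/(1-\alpha)$, which never happens on $\mathcal A$. Hence $R$ is strictly monotonic along the arc.

By (15), $R\to\infty$ as $b\to\pi$. At the other end $R\to0$, except for $\alpha=1/3$, where $R\to2/(3\sqrt3)=\epsilon_c^2$. For $\alpha=1/2$, the arc is the line $b=\pi$, on which $R=e^{2a}+e^a$. In every case outside (11), there is exactly one zero $y_1$, and it is simple. It consequently depends analytically on $\alpha$ and $\epsilon$, and so does (12).

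For $\alpha>1/2$ we also need that $a$ increases with $b$ along $\mathcal A$. Put $x=2b-\pi\in(0,\pi)$, so that $0<2\alpha b-\pi<\alpha x$. Both $\cot x$ and $x\cot x$ decrease on $(0,\pi)$. Therefore

$$
\alpha\cot2\alpha b>\alpha\cot\alpha x>\cot x=\cot2b ,
$$

and the first equation in (15) gives $da/db>0$.

### B. Frequency and damping

Define $\omega_0+i\lambda=\Omega(y_1)$. We construct a curve $\Lambda$ through $y_1$, running from $a=-\infty$ to $a=+\infty$, on which $\operatorname{Im}\Omega\ge\lambda$. The branch of $s$ on $\Lambda$ is taken from below, so $\arg F$ increases by $\pi$ on passing $y_1$ from left to right.

**The case $\alpha<1/2$.** Let $\Lambda$ be the line $b=b_1$. On it,

$$
\operatorname{Im}F=e^{2\alpha a}\sin2\alpha b_1-e^{2a}\sin2b_1 ,
$$

and both sines are positive. Hence $0<\arg F<\pi$ for $a<a_1$, and $\pi<\arg F<2\pi$ for $a>a_1$. By (14), $\operatorname{Im}\Omega$ decreases up to $y_1$ and increases afterwards. Also, $\operatorname{Re}\Omega$ increases throughout, so $\omega_0>\epsilon b_1/\pi>\epsilon$.

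To find the sign of $\lambda$, consider the line $b=\pi$. There $\operatorname{Im}F=e^{2\alpha a}\sin2\pi\alpha>0$, so $\operatorname{Im}\Omega$ decreases with $a$. It tends to zero, because

$$
\Omega=-(e^y+c)/\pi+O\big(e^{(2\alpha-1)a}\big)
$$

with a real constant $c$. Thus $\operatorname{Im}\Omega>0$ on that line. Between the two lines, the maximum principle gives $0<\arg F<2\pi$, so $\operatorname{Im}\Omega$ increases with $b$. It follows that $\lambda>\operatorname{Im}\Omega(a_1+i\pi)>0$.

**The case $\alpha=1/2$.** Let $\Lambda$ be the line $b=\pi$. To the left of $y_1$, $s>0$, so $\operatorname{Re}\Omega=\epsilon$ and $\operatorname{Im}\Omega$ decreases. To the right, $s=i|s|$, so $\operatorname{Im}\Omega$ is constant. The asymptotic form $\Omega\simeq-(e^y-y/2+c)/\pi$ fixes this constant. We obtain $\omega_0=\epsilon$ and $\lambda=1/2$.

**The case $\alpha>1/2$.** Let $\Lambda=\mathcal A$, along which $a$ and $b$ both increase. To the left of $y_1$, $s>0$ and $\pi\,d\operatorname{Im}\Omega=-s\,da<0$. To the right, $s=i|s|$ and $\pi\,d\operatorname{Im}\Omega=|s|\,db>0$. The minimum is again at $y_1$.

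Now deform the path in (12) so that it follows the real axis to $a=-\infty$ and returns along $\mathcal A$. The real part gives

$$
\omega_0=\frac{\epsilon}{2\alpha}+\frac1\pi\int_{\pi/2\alpha}^{b_1}db\,\sqrt{\epsilon^2-R}\,, \tag{16}
$$

with $R$ taken from (15). For $\alpha>1/2$ the integral is positive, which completes the proof of (13). The imaginary part gives

$$
\pi\lambda=\int_{-\infty}^{a_1}\big[s(a)-s\big(a+ib(a)\big)\big]\,da+\int_{a_1}^{y_0}s(a)\,da . \tag{17}
$$

On the arc, $R=|e^{2y}-e^{2\alpha y}|>e^{2a}-e^{2\alpha a}$. Hence the bracket is positive and $a_1<y_0$, so $\lambda>0$.

Equation (16) also holds for $1/3<\alpha\le1/2$, since the arc then starts at $-\infty+i\pi/2\alpha$ as well. As $\epsilon$ grows from 0 to $\infty$, $b_1$ moves monotonically from $\pi/2\alpha$ to $\pi$, and $\sqrt{1-R/\epsilon^2}$ increases to 1. This proves the statement about $\omega_0/\epsilon$ in Sec. IV.

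### C. No resonance is slower

Let $D$ be the region between the real axis and $\Lambda$. It contains no zero of $F$. Let $U$ be the half-plane $\operatorname{Im}\omega<\lambda$ with the closed second quadrant removed.

The boundary of $D$ is mapped into the negative real axis, the positive imaginary axis and the half-plane $\operatorname{Im}\omega\ge\lambda$. All three lie outside $U$. Moreover, $|\Omega|\to\infty$ at both ends of $D$. Therefore $\Omega$ is an unbranched covering over the simply connected region $U$.

To count its sheets, take a point far out in the third quadrant. It has no preimage at the left end of $D$, where $\operatorname{Im}\Omega\to+\infty$. It has exactly one at the right end, where $\Omega\simeq-e^y/\pi$ and $0<b<3\pi/2$. There is thus a single sheet, and $y(\omega)$ is analytic throughout $U$. By Schwarz reflection in the negative real axis, it is analytic in the second quadrant too.

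As $\omega$ approaches the line $\operatorname{Im}\omega=\lambda$ with $\operatorname{Re}\omega>0$, $y(\omega)$ tends to a point of the closure of $D$. The only zeros of $F$ there are $y_0$ and $y_1$. Hence $y(\omega)$ is regular on this line, except possibly at $\omega_0+i\lambda$.

That point is indeed singular. Since $\Omega-\Omega(y_1)\propto(y-y_1)^{3/2}$, the part of $D$ near $y_1$ covers a sector of opening $3\pi/2$. Such a sector must meet $U$, so the unique sheet reaches $y_1$.

By the rule of Sec. III B, the only thresholds with $\operatorname{Im}z\le\lambda$ are $0$ and $\omega_0+i\lambda$. This establishes (12). The same argument shows that only $y_0$ contributes at $\theta=0$, as anticipated below (7).

Finally, consider the positive imaginary axis. At $\theta=\pi/2$ it carries the ray of the ground state, and we uncover it by increasing $\theta$ slightly. This axis is the image of the half-line $y<y_0$, on which $F>0$. The image is the *whole* axis, because $\int_{-\infty}^{y_0}s\,da$ diverges when $\epsilon>0$. Every finite part of the axis is therefore reached without meeting a turning point, and **there is no purely damped mode**.

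At $\epsilon=0$ the integral converges, and the image ends at the finite point

$$
\frac i\pi\int_{-\infty}^0\sqrt{e^{2\alpha a}-e^{2a}}\,da=i\lambda_0 , \tag{18}
$$

with $\lambda_0$ as in (3). This is the purely damped singularity of the unbiased system. Any bias moves it off the axis.

## VI. Oscillatory behavior and the phase diagram

### A. Large and small bias

The integral (12) is half of a contour integral around $y_0$ and $y_1$. At large bias we expand its integrand in $e^{2\alpha y}$ and set $w=e^{2y}/\epsilon^2$. The path leads from $w=1$ around the origin and back, and each term is an analytically continued beta integral,

$$
\int dw\;w^{\mu-1}(1-w)^{1/2-n}=(e^{2\pi i\mu}-1)\,B\big(\mu,\tfrac32-n\big),
$$

with $\mu=n\alpha$. Using $\binom{1/2}{n}\Gamma(\frac32-n)=\sqrt\pi/(2\,n!)$, we obtain

$$
\omega_0+i\lambda=\epsilon+\frac{\epsilon}{4\sqrt\pi}\sum_{n\ge1}\frac{\Gamma(n\alpha)\,\big[\sin2\pi n\alpha+i(1-\cos2\pi n\alpha)\big]}{n!\;\Gamma\big(\frac32-n(1-\alpha)\big)}\Big(\frac{\Delta_*}{\epsilon}\Big)^{2n(1-\alpha)}. \tag{19}
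$$

By Stirling's formula, the series converges for $\epsilon^2>(1-\alpha)\alpha^{\xi}\Delta_*^2$.

At small bias and $\alpha<1/3$, the turning points approach $0$ and $i\pi/(1-\alpha)$. We expand in $\epsilon^2$ and set $w=e^{2(1-\alpha)y}$. The same beta integral appears with $\mu=(\frac12-n)\xi$, and

$$
\omega_0+i\lambda=\frac{\Delta_*}{4i\sqrt\pi}\sum_{n\ge0}\frac{\Gamma\big((\frac12-n)\xi\big)\,\big[e^{i\pi(1-2n)\xi}-1\big]}{n!\,(\frac12-n)\,\Gamma\big((\frac12-n)(1+\xi)\big)}\Big(\frac{\epsilon}{\Delta_*}\Big)^{2n}. \tag{20}
$$

Its first term is the pole (3).

For $\alpha>1/3$, $y_1$ instead escapes to the left as $\epsilon\to0$, with $e^{2\alpha a_1}\simeq\epsilon^2$. We integrate along the real axis to $a_1$ and then vertically to $y_1$. The vertical part is $O(\epsilon)$, and the horizontal part tends to (18). Together with (16), this gives

$$
\omega_0\simeq\frac{\epsilon}{2\alpha},\qquad\lambda\to\lambda_0,\qquad Q\simeq\frac{\epsilon}{2\alpha\lambda_0}\qquad\big(\alpha>\tfrac13,\ \epsilon\to0\big). \tag{21}
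$$

For $1/3<\alpha<1/2$, the series (20) remains the continuation of the pole (3), but it now belongs to a zero outside the strip. Its damping at small bias is larger than $\lambda_0$ by the factor $1-\cos\pi\xi>1$.

### B. The line $\alpha=1/3$

At $\alpha=1/3$, $F$ is real on the line $b=3\pi/2$, where it equals $\epsilon^2-e^{2a/3}+e^{2a}$. For $\epsilon<\epsilon_c$ it has two simple zeros $a_-<a_+$.

We take this line as $\Lambda$. On its three parts, from left to right, $s$ is positive, positive imaginary and negative. By (14), $\operatorname{Im}\Omega$ decreases, stays constant and then increases. The argument of Sec. V C now yields two slowest resonances. They have equal damping, and their frequencies are

$$
\omega_0^-=\frac{3\epsilon}{2},\qquad\omega_0^+=\frac{3\epsilon}{2}+\frac1\pi\int_{a_-}^{a_+}\sqrt{e^{2a/3}-e^{2a}-\epsilon^2}\;da . \tag{22}
$$

A small change of $\alpha$ moves each zero by $\operatorname{Im}\delta y=3\pi e^{2a/3}\,\delta\alpha/F'$. Since $F'(a_-)<0<F'(a_+)$, the left zero enters the strip for $\alpha>1/3$, and the right zero enters it for $\alpha<1/3$. Thus $\omega_0$ drops from $\omega_0^+$ to $\omega_0^-$ as $\alpha$ increases through $1/3$.

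At $\epsilon=\epsilon_c$ the two zeros merge. With $w=\sqrt3\,e^{2y/3}$ we have $F=3^{-3/2}(w+1)^2(2-w)$. The integral (12) then runs from $w=2$ to $w=-1$, passing above the origin, and is elementary:

$$
\omega_0+i\lambda=\frac{3\epsilon_c}{2}\Big[1+\frac{2i}{\pi}\ln\big(\sqrt2+\sqrt3\big)\Big]. \tag{23}
$$

The quality factor at the end point is $Q\approx1.37$.

This completes the phase diagram. The slowest mode is purely damped only on the edge $\epsilon=0$, $\alpha>1/3$, and it is coherent at every $\epsilon>0$. The segment (11) is the only boundary in the interior, and one can pass continuously around its end.

### C. The resonance in real time

The type of singularity follows from the usual orthogonality argument [17], which is not needed for the results above. Slow bath modes act as a fluctuating addition $\delta\epsilon$ to the bias. They shift $z_1=\omega_0+i\lambda$ by $(\partial z_1/\partial\epsilon)\,\delta\epsilon$, and higher powers of $\delta\epsilon$ are irrelevant at long times. This is the pure dephasing problem with $\alpha$ replaced by $\alpha(\partial z_1/\partial\epsilon)^2$. The resonance therefore contributes

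$$
\operatorname{Im}\big[A\,t^{-\eta}\,e^{(i\omega_0-\lambda)t}\big],\qquad\eta=2\alpha\Big(\frac{\partial z_1}{\partial\epsilon}\Big)^2, \tag{24}
$$

to $C(t)$.

The amplitude $A$ does not vanish identically. To order $\Delta^2$ one has

$$
\chi''=\frac{\pi\Delta^2(\omega-\epsilon)^{2\alpha-1}}{\Gamma(2\alpha)\,\omega_c^{2\alpha}\,\omega^2}\qquad(\omega>\epsilon),
$$

which shows the singularity explicitly at large bias. Being analytic in $\epsilon$, the amplitude can vanish only at isolated biases.

## VII. The relaxation rate, weak coupling and the Toulouse limit

**All orders in the tunneling.** The series (19) can be obtained without the trace argument or the WKB method. The Bethe ansatz gives the ground-state energy at large bias [18], up to a constant:

$$
E_0(\epsilon)=\frac{\epsilon}{4\sqrt\pi}\sum_{n\ge0}\frac{(-1)^n\,\Gamma\big(n(1-\alpha)-\frac12\big)}{n!\;\Gamma(1-n\alpha)}\Big(\frac{\Delta_*}{\epsilon}\Big)^{2n(1-\alpha)} .
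$$

The perturbation series for the upper spin state differs only in the sign of $\epsilon$ in the energy denominators. Its complex energy is therefore $E_0(e^{i\pi}\epsilon)$. The reflection formula for the gamma function shows that $E_0(e^{i\pi}\epsilon)-E_0(\epsilon)$ equals (19) term by term.

**The relaxation rate.** Twice the imaginary part of (19) is exactly the relaxation rate of Baur, Fubini and Weiss, which they derived by the Keldysh method (Eq. (8) of the first paper in Ref. [8]). The equality extends to smaller bias by analytic continuation.

Their conjectured decoherence rate for $\alpha\le1/2$ (Eq. (13) of that paper) is the imaginary part of (20). Our derivation confirms it for $\alpha<1/3$. For $1/3<\alpha<1/2$ and small bias, it is not the lower bound on the damping that they proposed, since the oscillating mode (21) decays more slowly.

**Weak coupling.** To first order in $\alpha$, Eqs. (2) and (12) give

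$$
\omega_0=W-\frac{\alpha\Delta^2}{W}\ln\frac{\omega_c\,e^{-\gamma}}{W},\qquad\lambda=\frac{\pi\alpha\Delta^2}{2W},\qquad W=\sqrt{\epsilon^2+\Delta^2}, \tag{25}
$$

where $\gamma$ is Euler's constant. These are the results of Ref. [7], whose Lorentzian cutoff corresponds to $\omega_ce^{-\gamma}$. The exponent in (24) becomes $2\alpha\epsilon^2/W^2$, which also agrees with that work.

**The Toulouse limit.** At $\alpha=1/2$ the model is a resonant level of half-width $\Delta_T=\pi\Delta^2/4\omega_c=\Delta_*/2$ [1,2]. Its susceptibility is

$$
\chi(\omega)=-\frac{4\Delta_T}{\pi\omega(\omega+2i\Delta_T)}\,\ln\frac{\epsilon^2+(\Delta_T-i\omega)^2}{\epsilon^2+\Delta_T^2}. \tag{26}
$$

The branch points give $\omega_0=\epsilon$, $\lambda=\Delta_*/2$ and $\eta=1$, as predicted. For $\epsilon>0$ the apparent pole at $-2i\Delta_T$ is cancelled by a zero of the logarithm, so the imaginary axis is free of singularities.

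The threshold $0.01\,\omega_c$ reported at this coupling in Ref. [3] corresponds to $Q\approx1.3$. This suggests that it marks the bias at which the numerical continuation begins to resolve the oscillation.

## VIII. Conclusions

Equation (12) gives the frequency and damping of the slowest mode of the biased Ohmic two-state system throughout the delocalized regime, at zero temperature and in the scaling limit. It contains the known unbiased, weak-coupling and Toulouse results as special cases.

The finite critical bias of the numerical phase diagram is absent in this limit. Every nonzero bias makes the slowest mode oscillate, although for $\alpha>1/3$ its quality factor starts from zero. The remaining boundary is the segment $\alpha=1/3$, $\epsilon\le\sqrt2\,3^{-3/4}\Delta_*$, on which two modes of different frequency exchange the role of the slowest one.

We have not computed the amplitude in (24), the full set of faster resonances, or corrections in $\Delta/\omega_c$.

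## References

1. A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg and W. Zwerger, Rev. Mod. Phys. **59**, 1 (1987).
2. U. Weiss, *Quantum Dissipative Systems* (World Scientific, Singapore).
3. K. Völker, *Dynamical Behavior of the Dissipative Two-State System*, arXiv:cond-mat/9712080.
4. F. Lesage and H. Saleur, Phys. Rev. Lett. **80**, 4370 (1998).
5. R. Egger, H. Grabert and U. Weiss, Phys. Rev. E **55**, R3809 (1997).
6. D. M. Kennes, O. Kashuba and V. Meden, *Dynamical regimes of dissipative quantum systems*, arXiv:1309.7860.
7. C. J. Lindner and H. Schoeller, *Dissipative quantum mechanics beyond Bloch-Redfield*, arXiv:1802.09846.
8. H. Baur, A. Fubini and U. Weiss, arXiv:cond-mat/0211046; Phys. Rev. B **70**, 024302 (2004), arXiv:cond-mat/0404021.
9. D. Gaiotto, J. H. Lee and J. Wu, *Integrable Kondo problems*, arXiv:2003.06694; J. Wu, *Anisotropic Kondo line defect and ODE/IM correspondence*, arXiv:2106.07792.
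10. V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **177**, 381 (1996); **190**, 247 (1997).
11. P. Fendley, F. Lesage and H. Saleur, J. Stat. Phys. **85**, 211 (1996).
12. P. Dorey and R. Tateo, J. Phys. A **32**, L419 (1999); Nucl. Phys. B **563**, 573 (1999).
13. V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Phys. **102**, 567 (2001), arXiv:hep-th/9812247.
14. E. Balslev and J. M. Combes, Commun. Math. Phys. **22**, 280 (1971); V. Bach, J. Fröhlich and I. M. Sigal, Adv. Math. **137**, 299 (1998).
15. R. Dashen, S.-K. Ma and H. J. Bernstein, Phys. Rev. **187**, 345 (1969).
16. A. Voros, Ann. Inst. Henri Poincaré A **39**, 211 (1983); E. Delabaere, H. Dillinger and F. Pham, J. Math. Phys. **38**, 6126 (1997).
17. P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967). For ground states of the present model, see S. L. Lukyanov, *Fidelities in the spin-boson model*, arXiv:1506.01358.
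18. V. V. Ponomarenko, Phys. Rev. B **48**, 5265 (1993).
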